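\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Intersections of two quadrics and FFRT]{The FFRT property of intersections of two quadrics and of Brieskorn complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in odd characteristic the homogeneous coordinate ring of a smooth complete intersection of two quadrics, of any dimension at least two, does not have finite $F$-representation type (FFRT). These rings are strongly $F$-regular isolated singularities. We obtain the same conclusion for all log terminal Brieskorn complete intersections of codimension at least two in large characteristic. To each module we attach a vector bundle on a fixed curve, and we show that the bundle attached to $F^e_*R$ needs at least $e$ Frobenius pull-backs before its Harder--Narasimhan filtration stabilizes.
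\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a graded or complete local ring over an algebraically closed field $k$ of characteristic $p>0$. Following Smith and Van den Bergh \cite{SVdB}, one says that $R$ has \emph{finite $F$-representation type} (FFRT) if all the Frobenius push-forwards $F^e_*R$ are built from finitely many indecomposable modules.

Consider the homogeneous coordinate ring of a smooth projective variety $X$. It has FFRT if $X$ is a quadric, because it then has only finitely many indecomposable maximal Cohen--Macaulay modules \cite{BEH}; see \cite{A} for the decompositions. It also has FFRT if $X$ is a quintic del Pezzo surface \cite{M1}, or a Grassmannian $\mathrm{Gr}(2,n)$ with $p\ge\max\{n-2,3\}$ \cite{RSV}. It does not have FFRT if $X$ is a curve of positive genus \cite{SVdB}. Mallory \cite{M2} ruled out FFRT for many Calabi--Yau varieties, and for complete intersections of general type of dimension at least three, by showing that their coordinate rings have no differential operators of negative degree.

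A strongly $F$-regular graded ring of positive dimension always has such operators, so this method does not apply to it. Strongly $F$-regular rings without FFRT do exist: the example in \cite{SS}, \cite[Remark 3.4]{TT} is detected by a local cohomology module with infinitely many associated primes. For cones over smooth Fano varieties the problem is much less understood. The simplest complete intersections that are not hypersurfaces lead to the following.

\begin{question}\label{question}
Let $X\subset\PP^{N-1}$, $N\ge5$, be a smooth complete intersection of two quadrics. Does its homogeneous coordinate ring have FFRT?
\end{question}

\noindent
The lowest-dimensional case is among those recorded as unknown in \cite[Section 1]{M2}. We answer the question in every dimension and every odd characteristic. The method also applies to \emph{Brieskorn complete intersections}
\begin{equation}\label{brieskorn}
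k[x_1,\dots,x_N]\Big/\Big\langle\,\sum_{i=1}^N\gamma_{ji}x_i^{a_i}\;\Big|\;j=1,\dots,c\,\Big\rangle ,
\end{equation}
where $a_i\ge2$ and all $c\times c$ minors of the matrix $(\gamma_{ji})$ are non-zero.

\begin{mainthm}[= Theorems \ref{main1} and \ref{main2}]
The following rings do not have FFRT.
\begin{enumerate}
\item The homogeneous coordinate ring of a smooth complete intersection of two quadrics $X\subset\PP^{N-1}$, where $N\ge5$ and $p\ne2$. More generally, any ring $k[[x_1,\dots,x_N]]/\langle g_0,g_1\rangle$ in which the initial forms of $g_0,g_1$ are quadrics defining such an $X$.
\item The ring \eqref{brieskorn}, where $\sum_i1/a_i>c\ge2$ and $p$ exceeds a bound depending only on $a_1,\dots,a_N$.
\end{enumerate}
\end{mainthm}

The rings in (1) are strongly $F$-regular. They are the codimension-two counterparts of ordinary double points, which do have FFRT. The inequality $\sum_i1/a_i>c$ in (2) says that the $a$-invariant is negative, which in characteristic zero means that the singularity is log terminal. Thus (2) includes all smooth diagonal Fano complete intersections of multidegree $(d,\dots,d)$ with $d\ge2$ and codimension at least two. In case (1) we also locate infinitely many summands. They occur in the bundles $F^e_*\omega_X^{(1-p^e)/2}$ and, if $\dim X$ is odd, in the bundles $F^e_*\OO_X$ (Corollary \ref{global}).

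We now outline the proof. Both parts reduce to the ring $R$ defined by $f_0=\sum x_i^{a_i}$ and $f_1=\sum\lambda_ix_i^{a_i}$. The pencil $sf_0+f_1$ has $N$ singular members. Each of them determines a subspace of the first Koszul homology of an $R$-module $M$. These subspaces define a parabolic bundle on the $s$-line, which we realize as a vector bundle $\G(M)$ on a ramified cover $C$. If $R$ had FFRT, then by a theorem of Langer the Harder--Narasimhan filtration of $F^{e*}\G(F^e_*R)$ would be preserved by the canonical connection for $e\gg0$.

Over $C$, the general member of the pencil becomes the single polynomial $Q=\sum z_i^{a_i}$ after rescaling the variables. Hence the elements of $k[z]/\langle z_1^{p^e},\dots,z_N^{p^e}\rangle$ that are killed by $Q$ give explicit rational sections of $F^{e*}\G(F^e_*R)$. If $Q$ has a Jordan block of size one on this algebra and $\sum1/a_i>2$, we show that the derivative of one of these sections leaves its step of the Harder--Narasimhan filtration.

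Several ingredients have precedents. Slope stability on weighted projective lines was used to rule out FFRT for two-dimensional graded rings in \cite{HO}. Intersections of two quadrics are related to sheaves on a cover of the pencil in \cite{K}, \cite{BO}; our functor $\G$ is an elementary substitute for that relation. The study of diagonal equations through Jordan blocks is due to Han and Monsky \cite{HM}, and explicit syzygies of Frobenius powers are used to control Frobenius pull-backs in \cite{BK}.

Section 2 collects preliminaries. In Section 3 we construct the bundles $\G(M)$ and an alternating form on $F^{e*}\G(F^e_*R)$. Section 4 contains the criterion for the failure of FFRT, and Section 5 supplies the Jordan blocks that it requires. In Section 6 we prove the main theorem and describe the cases that we leave open.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $F$ is the absolute Frobenius morphism, and $q=p^e$ with $e\ge1$.

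\subsection{Finite $F$-representation type}
We use the following form of the definition.

\begin{definition}\label{ffrt}
An $F$-finite Noetherian ring $R$ has \emph{FFRT} if there is a finitely generated $R$-module $M$ such that every $F^e_*R$ is a direct summand of a finite direct sum of copies of $M$.
\end{definition}

The definitions of \cite{SVdB} for complete local rings and for graded rings both imply this condition. Our negative results therefore hold for them as well.

If a graded ring $R$ has FFRT, then so does its completion $\widehat R$ at the irrelevant ideal. If $R'\subset R$ is a finite extension that splits as a map of $R'$-modules and $R$ has FFRT, then so does $R'$, because $F^e_*R'$ is a direct summand of $F^e_*R$ over $R'$.

\subsection{Harder--Narasimhan filtrations and Frobenius pull-backs}
Let $C$ be a smooth projective curve with function field $K$, and let $\E$ be a vector bundle on $C$. We denote its generic fiber by $\E_K$. For $\alpha\in\mathbb R$, let $\E^{\ge\alpha}$ be the largest step of the Harder--Narasimhan filtration whose successive quotients all have slope at least $\alpha$. It is compatible with direct sums, and it contains the image of every map to $\E$ from a line bundle of degree $\alpha$.

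\begin{lemma}\label{orth}
Let $B\colon\E\otimes\E\to\mathcal L$ be a map to a line bundle. If $\alpha+\alpha'>\deg\mathcal L$, then $B$ vanishes on $\E^{\ge\alpha}\otimes\E^{\ge\alpha'}$.
\end{lemma}

\begin{proof}
Consider the induced map $\E^{\ge\alpha}\to(\E^{\ge\alpha'})^\vee\otimes\mathcal L$. The Harder--Narasimhan slopes of the source are at least $\alpha$, and those of the target are at most $\deg\mathcal L-\alpha'<\alpha$. So the map is zero.
\end{proof}

A bundle is \emph{strongly semistable} if all its Frobenius pull-backs are semistable.

\begin{theorem}[Langer {\cite[Theorem 2.7]{L}}]\label{langer}
For every vector bundle $\G$ on $C$ there is an integer $r\ge0$ such that all successive quotients of the Harder--Narasimhan filtration of $F^{r*}\G$ are strongly semistable.
\end{theorem}

We write $\ell(\G)$ for the least such $r$. Since Harder--Narasimhan filtrations are compatible with direct sums, we have
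\begin{equation}\label{max}
\ell(\G\oplus\G')=\max\{\ell(\G),\ell(\G')\}.
\end{equation}

For a finite-dimensional $k$-vector space $H$, put $H^{(e)}=H\otimes_{k,F^e}k$. Then $F^{e*}(H\otimes\OO_C)=H^{(e)}\otimes\OO_C$. A $k$-derivation $\partial$ of $K$ acts on $H^{(e)}\otimes K$ through the second factor.

\begin{lemma}\label{horizontal}
Let $\G\subset H\otimes\OO_C$ be a coherent subsheaf with $\ell(\G)<e$. Then for every $\alpha$, the subspace $(F^{e*}\G)^{\ge\alpha}_K$ of $H^{(e)}\otimes K$ is stable under $\partial$.
\end{lemma}

\begin{proof}
By assumption, the Harder--Narasimhan filtration of $F^{e*}\G$ is the Frobenius pull-back of that of $F^{(e-1)*}\G$. The subspace is therefore spanned by vectors whose coordinates are $p$-th powers. Such vectors are killed by $\partial$, and the assertion follows from the Leibniz rule.
\end{proof}

\section{Vector bundles associated with modules}

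In Sections 3 and 4 we fix $N\ge2$ integers $a_1,\dots,a_N\ge2$ not divisible by $p$, and distinct elements $\lambda_1,\dots,\lambda_N\in k$. We put
$$
S=k[x_1,\dots,x_N],\quad f_0=\sum_{i=1}^Nx_i^{a_i},\quad f_1=\sum_{i=1}^N\lambda_ix_i^{a_i},\quad R=S/\langle f_0,f_1\rangle .
$$
The sequence $f_0,f_1$ is regular. We grade $S$ by $\deg x_i=1/a_i$, and we write $\sigma=\sum_i1/a_i$.

\subsection{The curve $C$ and the functor $\G$}
Let $s$ be an indeterminate. In an algebraic closure of $k(s)$, choose elements $y_i$ with
$$y_i^{a_i}=s+\lambda_i\qquad(i=1,\dots,N).$$
The field $K=k(s,y_1,\dots,y_N)$ is finite and separable over $k(s)$, so $\partial=d/ds$ extends to $K$. Let $\nu=[K:k(s)]$, and let $C$ be the smooth projective curve with function field $K$.

We denote by $D$ the divisor of poles of $s$, and by $E_i$ the divisor of zeros of $y_i$. The divisor of poles of $y_i$ is $D/a_i$. The divisors $D,E_1,\dots,E_N$ have pairwise disjoint supports, and
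\begin{equation}\label{degrees}
\deg D=\nu,\qquad\deg E_i=\nu/a_i .
\end{equation}

For a finitely generated module $M$ over $R$ or $\widehat R$, consider the Koszul homology
$$H(M)=H_1(x_1,\dots,x_N;M).$$
It is a finite-dimensional $k$-vector space. Its elements are represented by cycles $(m_1,\dots,m_N)\in M^N$ with $\sum x_im_i=0$. Let $\Lambda_i(M)\subset H(M)$ be the subspace of classes of cycles with $m_i=0$, that is, the image of $H_1(x_1,\dots,\widehat{x_i},\dots,x_N;M)$.

\begin{definition}
We define a vector bundle on $C$ by
$$
\G(M)=\ker\Big(H(M)\otimes\OO_C\longrightarrow\bigoplus_{i=1}^N\big(H(M)/\Lambda_i(M)\big)\otimes\OO_{E_i}\Big).
$$
\end{definition}

The functor $\G$ is additive. Since $R/\langle x_j\mid j\ne i\rangle$ is Artinian, all the Koszul homology modules above have finite length and are supported at the irrelevant ideal. Hence $\G(M)$ does not change when $M$ is completed. By Theorem \ref{langer} and \eqref{max} we obtain the following.

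\begin{lemma}\label{bounded}
If $R$ or $\widehat R$ has FFRT, then the sequence $\ell(\G(F^e_*R))$ is bounded.\qed
\end{lemma}

Put $H_q=H_1(x_1^q,\dots,x_N^q;R)$, and let $\Lambda_{q,i}\subset H_q$ be the subspace of classes of cycles whose $i$-th entry is zero. On $F^e_*R$, the element $x_i$ acts as $x_i^q$ and a scalar $t\in k$ acts as $t^q$. Therefore $m\otimes t\mapsto tm$ is a $k$-linear isomorphism $H(F^e_*R)^{(e)}\cong H_q$, and it carries $\Lambda_i(F^e_*R)^{(e)}$ onto $\Lambda_{q,i}$. The Frobenius morphism of $C$ is flat and $F^{e*}\OO_{E_i}=\OO_{qE_i}$. So the bundle $\E_q:=F^{e*}\G(F^e_*R)$ is given by
\begin{equation}\label{Eq}
\E_q=\ker\Big(H_q\otimes\OO_C\longrightarrow\bigoplus_{i=1}^N(H_q/\Lambda_{q,i})\otimes\OO_{qE_i}\Big).
\end{equation}

\subsection{An alternating form}
For a polynomial $g$ in $N$ variables, let $\rho(g)$ be the coefficient of the monomial in which every variable has exponent $q-1$. The functional $\rho$ vanishes on the ideal $I_q=\langle x_1^q,\dots,x_N^q\rangle$ of $S$.

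A class $v\in H_q$ is represented by $(r_1,\dots,r_N)\in S^N$ satisfying
\begin{equation}\label{relation}
\sum_{i=1}^Nx_i^qr_i=u_0f_0+u_1f_1
\end{equation}
for some $u_0,u_1\in S$. We call $(u_0,u_1)$ a \emph{coefficient pair} of $v$. If $v'$ has a coefficient pair $(u_0',u_1')$, we put
\begin{equation}\label{form}
B(v,v')=\rho(u_0u_1'-u_1u_0').
\end{equation}

\begin{lemma}\label{isotropic}
Formula \eqref{form} defines an alternating $k$-bilinear form on $H_q$. It vanishes on $\Lambda_{q,i}\times\Lambda_{q,i}$ for every $i$.
\end{lemma}

\begin{proof}
Adding a Koszul boundary to $(r_i)$ does not change the left side of \eqref{relation}. Changing the $r_i$ by elements of $\langle f_0,f_1\rangle$ changes $u_0$ and $u_1$ by elements of $I_q$, which does not affect \eqref{form}. For fixed $(r_i)$, the pair $(u_0,u_1)$ is unique up to adding $(gf_1,-gf_0)$ with $g\in S$. This changes $u_0u_1'-u_1u_0'$ by $g(u_0'f_0+u_1'f_1)\in I_q$. Thus $B$ is well defined, and it is clearly bilinear and alternating.

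Let $v,v'\in\Lambda_{q,i}$, and put $J=\langle x_j^q\mid j\ne i\rangle\subset S$. We may choose coefficient pairs such that $u_0f_0+u_1f_1$ and $u_0'f_0+u_1'f_1$ lie in $J$. Then
$$f_0\,(u_0u_1'-u_1u_0')=(u_0f_0+u_1f_1)u_1'-u_1(u_0'f_0+u_1'f_1)\in J.$$
The ring $S/J$ is a polynomial ring in $x_i$ over an Artinian ring, and $f_0$ is monic in $x_i$. So $f_0$ is a non-zerodivisor on $S/J$. Hence $u_0u_1'-u_1u_0'\in J\subset I_q$, and $B(v,v')=0$.
\end{proof}

We extend $B$ bilinearly to $H_q\otimes\OO_C$ and to $H_q\otimes K$. Since the divisors $E_i$ are disjoint, \eqref{Eq} and Lemma \ref{isotropic} show that $B$ restricts to a map
$$B\colon\E_q\otimes\E_q\longrightarrow\OO_C\big(-q(E_1+\dots+E_N)\big).$$
By \eqref{degrees} the target has degree $-q\sigma\nu$. Lemma \ref{orth} now gives:

\begin{corollary}\label{vanishing}
If $\alpha+\alpha'>-q\sigma\nu$, then $B$ vanishes on $\E_q^{\ge\alpha}\otimes\E_q^{\ge\alpha'}$.\qed
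\end{corollary}

\section{Instability of Frobenius pull-backs}

Let $z_1,\dots,z_N$ be new variables with $\deg z_i=1/a_i$, and put
$$Q=\sum_{i=1}^Nz_i^{a_i},\qquad A_q=k[z_1,\dots,z_N]/\langle z_1^q,\dots,z_N^q\rangle .$$

\begin{definition}
A \emph{dual pair} for $q$ is a pair of homogeneous polynomials $h,h'\in k[z_1,\dots,z_N]$ such that $Qh=Qh'=0$ in $A_q$ and $\rho(hh')\ne0$.
\end{definition}

This notion does not involve the $\lambda_i$. The degrees $b$ and $b'$ of $h$ and $h'$ satisfy
\begin{equation}\label{sum}
b+b'=(q-1)\sigma .
\end{equation}

\begin{theorem}\label{key}
Suppose that $\sigma>2$ and that $(h,h')$ is a dual pair for $q=p^e$. Then $\ell(\G(F^e_*R))\ge e$.

More precisely, $\ell(\G(M))\ge e$ for every direct summand $M$ of $F^e_*R$ that contains all homogeneous elements of $R$ of the degrees $b+1-q/a_i$, $i=1,\dots,N$.
\end{theorem}

\begin{proof}
Write $Qh=\sum_iz_i^qr_i(z)$ with $r_i$ homogeneous of degree $b+1-q/a_i$. For $g\in k[z]$, put $\tilde g=g(y_1x_1,\dots,y_Nx_N)\in S\otimes K$. Since $\tilde Q=sf_0+f_1$, we have
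\begin{equation}\label{cycle}
\sum_{i=1}^Nx_i^q\,(y_i^q\tilde r_i)=s\tilde h\,f_0+\tilde h\,f_1 .
\end{equation}
Thus $(y_1^q\tilde r_1,\dots,y_N^q\tilde r_N)$ is a Koszul cycle with entries in $R\otimes K$. Koszul homology commutes with tensor products over $k$, so this cycle defines a class $v\in H_q\otimes K$. It has the coefficient pair $(s\tilde h,\tilde h)$. In the same way $h'$ defines a class $v'$ with the coefficient pair $(s\tilde h',\tilde h')$.

We first locate $v$ and $v'$ in the Harder--Narasimhan filtration. The coefficients of $y_i^q\tilde r_i$ are scalar multiples of monomials $\prod_jy_j^{t_j}$ with $\sum_jt_j/a_j=b+1$. Each such monomial has divisor of poles $(b+1)D$. Hence $v$ defines a map
$$\OO_C(-(b+1)D)\longrightarrow H_q\otimes\OO_C .$$
The $i$-th entry of our cycle vanishes on the subscheme $qE_i$, because it is divisible by $y_i^q$. The restriction of $v$ to $qE_i$ therefore lies in $\Lambda_{q,i}\otimes\OO_{qE_i}$. By \eqref{Eq}, the map factors through $\E_q$. The same applies to $v'$, and we obtain
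$$
v\in(\E_q^{\ge\alpha})_K,\quad v'\in(\E_q^{\ge\alpha'})_K,\qquad\text{where }\ \alpha=-(b+1)\nu,\ \ \alpha'=-(b'+1)\nu .
$$
By \eqref{sum} and the assumption $\sigma>2$,
\begin{equation}\label{margin}
\alpha+\alpha'=-q\sigma\nu+(\sigma-2)\nu>-q\sigma\nu .
\end{equation}

Next we compute $B(\partial v,v')$. Applying $\partial$ to the coefficients in \eqref{cycle}, we see that $\partial v$ has the coefficient pair $(\tilde h+s\,\partial\tilde h,\ \partial\tilde h)$. Formula \eqref{form} remains valid over $K$, as one sees by expanding in a $k$-basis of $K$. Hence
\begin{equation}\label{nonzero}
\begin{split}
B(\partial v,v')&=\rho\big((\tilde h+s\,\partial\tilde h)\,\tilde h'-(\partial\tilde h)\,s\tilde h'\big)\\
&=\rho(\tilde h\tilde h')=(y_1\cdots y_N)^{q-1}\rho(hh')\ne0 .
\end{split}
\end{equation}

Now let $M$ be as in the statement, and suppose that $\ell(\G(M))<e$. The bundle $\E=F^{e*}\G(M)$ is a direct summand of $\E_q$. The entries of the cycle defining $v$ lie in $M\otimes K$, so $v\in(\E^{\ge\alpha})_K$. By Lemma \ref{horizontal},
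$$\partial v\in(\E^{\ge\alpha})_K\subset(\E_q^{\ge\alpha})_K .$$
Then \eqref{margin} and Corollary \ref{vanishing} give $B(\partial v,v')=0$. This contradicts \eqref{nonzero}.
\end{proof}

Together with Lemma \ref{bounded}, this yields our criterion.

\begin{corollary}\label{criterion}
If $\sigma>2$ and dual pairs exist for infinitely many $q$, then neither $R$ nor $\widehat R$ has FFRT.\qed
\end{corollary}

\section{Existence of dual pairs}

\subsection{The case of quadrics}
For quadrics we can write down dual pairs explicitly.

\begin{proposition}\label{quadricpair}
Suppose that $p$ is odd, $N\ge2$ and $a_1=\dots=a_N=2$. Then for every $q$ there is a dual pair consisting of forms of ordinary degree $N(q-1)/2$.
\end{proposition}

\begin{proof}
Dual pairs for disjoint sets of variables multiply to a dual pair for their union. So it suffices to treat $N=2$ and $N=3$. A linear change of variables preserves the ideal $\langle z_1^q,\dots,z_N^q\rangle$. For a form $g$ of ordinary degree $N(q-1)$, the condition $\rho(g)\ne0$ means that $g\ne0$ in $A_q$. We may therefore change variables linearly.

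For $N=2$, write $Q=uw$ and take $h=u^{q-1}$ and $h'=w^{q-1}$.

For $N=3$, write $Q=z^2-uw$, and put
$$n=\frac{q-1}2,\qquad P=\sum_{i=0}^nz^{2i}(uw)^{n-i},\qquad h=u^nP,\qquad h'=w^nP .$$
Then $Qh=u^nz^{q+1}-u^qw^{n+1}$ is zero in $A_q$, and so is $Qh'$ by symmetry. The coefficient of $(zuw)^{q-1}$ in $hh'=(uw)^nP^2$ is $n+1=(q+1)/2$, which is non-zero in $k$.
\end{proof}

\subsection{General exponents}
This subsection is needed only for part (2) of the Main Theorem. Its aim is the following.

\begin{proposition}\label{generalpair}
Let $a_1,\dots,a_N\ge2$ satisfy $\sum_i1/a_i>1$. There is a number $p_0$, depending only on the $a_i$, such that if $p>p_0$ then a dual pair exists for every $q=p^e$.
\end{proposition}

The form $(h,h')\mapsto\rho(hh')$ on $A_q$ is non-degenerate, and multiplication by $Q$ is self-adjoint. So the orthogonal complement of $\ker Q$ is $QA_q$. Since $\ker Q$ is graded, a dual pair exists if and only if $\ker Q\not\subset QA_q$. This holds if and only if $Q$ has a Jordan block of size one on $A_q$.

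Let $J_n=k[T]/\langle T^n\rangle$, and let $T$ act on tensor products over $k$ by $T\otimes1+1\otimes T$. To decompose $J_l\otimes J_m$ we use Han's theorem. Write $L_{\mathrm{odd}}$ for the set of points of $\Z^3$ with odd coordinate sum, and $\mathrm{td}$ for the taxicab ($\ell^1$) distance in $\mathbb R^3$.

\begin{theorem}[Han \cite{H}; see also \cite{Mo}]\label{han}
For non-negative integers $l,m,n$ one has
$$
4\dim_kk[x,y]/\langle x^l,y^m,(x+y)^n\rangle=2lm+2mn+2nl-l^2-m^2-n^2+\delta(l,m,n)^2,
$$
where $\delta(l,m,n)$ is the syzygy gap of the three generators. If $l,m,n$ satisfy the weak triangle inequalities and $\mathrm{td}\big(p^{-r}(l,m,n),L_{\mathrm{odd}}\big)\ge1$ for all $r\in\Z$, then $\delta(l,m,n)=0$.
\end{theorem}

For $t\in\mathbb R$, let $\|t\|\in[0,1]$ be the distance from $t$ to $2\Z$. Let $\T\subset(0,1)^3$ be the open tetrahedron defined by
$$t_1<t_2+t_3,\qquad t_2<t_3+t_1,\qquad t_3<t_1+t_2,\qquad t_1+t_2+t_3<2 .$$

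\begin{lemma}\label{fusion}
Let $l,m,n$ be odd integers with $0<l,m,n<q$. Suppose that $(\|l/p^r\|,\|m/p^r\|,\|n/p^r\|)\in\T$ for $r=1,\dots,e$. Then $J_n$ is a direct summand of $J_l\otimes J_m$.
\end{lemma}

\begin{proof}
The hypothesis for $r=e$ says that $(l,m,n)/q\in\T$. So $l,m,n$ satisfy the strict triangle inequalities, and the hypothesis holds for $r>e$ as well.

Applying $\|\cdot\|$ to each coordinate does not increase taxicab distances, and it maps $L_{\mathrm{odd}}$ to the four points $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$. Every point of $\T$ has distance greater than $1$ from each of them. Hence
$$\mathrm{td}\big((l,m,n),\,p^rL_{\mathrm{odd}}\big)\ge p^r+1\qquad(r\ge1).$$
It follows that $\mathrm{td}\big(p^{-r}(l,m,n\pm1),L_{\mathrm{odd}}\big)\ge1$ for $r\ge1$. This also holds for $r\le0$, because $l+m+n\pm1$ is even. By Theorem \ref{han}, $\delta(l,m,n\pm1)=0$.

Let $V=J_l\otimes J_m$ and $d(j)=\dim V/T^jV$. The multiplicity of $J_n$ in $V$ is $2d(n)-d(n-1)-d(n+1)$. By Theorem \ref{han} this equals $(1+\delta(l,m,n)^2)/2$, which is positive.
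\end{proof}

\begin{lemma}\label{polygon}
Let $\varphi_1,\dots,\varphi_N\in(0,1)$, and put $w_i=\min\{\varphi_i,1-\varphi_i\}$. If $\sum_iw_i>1$, then there are real numbers $\mu_1,\dots,\mu_{N-1}$ with $\mu_1=\varphi_1$, $\mu_{N-1}=\varphi_N$ and
$$(\mu_{i-1},\varphi_i,\mu_i)\in\T\qquad(i=2,\dots,N-1).$$
\end{lemma}

\begin{proof}
The hypothesis forces $N\ge3$. For $\mu',\varphi\in(0,1)$, the condition $(\mu',\varphi,\mu)\in\T$ reads
$$|\mu'-\varphi|<\mu<1-|\mu'-(1-\varphi)| .$$
This defines a non-empty open interval whose endpoints depend continuously on $\mu'$. Put $U_1=\{\varphi_1\}$, and let $U_i$ be the set of $\mu$ such that $(\mu',\varphi_i,\mu)\in\T$ for some $\mu'\in U_{i-1}$. For $i\ge2$ the set $U_i$ is a non-empty open interval, with
$$\inf U_i=\mathrm{dist}(\varphi_i,U_{i-1}),\qquad1-\sup U_i=\mathrm{dist}(1-\varphi_i,U_{i-1}).$$
Put $\varepsilon_i=\max\{\inf U_i,\,1-\sup U_i\}$. Then $\varepsilon_1=1-w_1$ and $\varepsilon_i\le\max\{\varepsilon_{i-1}-w_i,0\}$. Therefore
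$$\varepsilon_{N-1}\le\max\{1-w_1-\dots-w_{N-1},\,0\}<w_N ,$$
and so $\varphi_N\in U_{N-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generalpair}]
Let $\Phi$ be the finite set of tuples $\varphi=(\varphi_1,\dots,\varphi_N)$ with $\varphi_i\in\{1/a_i,\dots,(a_i-1)/a_i\}$. For each $\varphi\in\Phi$, choose numbers $\mu_i(\varphi)$ as in Lemma \ref{polygon}. Take $p_0\ge\max_ia_i$ so large that each of the finitely many points $(\mu_{i-1}(\varphi),\varphi_i,\mu_i(\varphi))$ stays in $\T$ when each coordinate is changed by at most $1/p_0$. Let $p>p_0$ and $q=p^e$.

Multiplication by $z_i^{a_i}$ on $k[z_i]/\langle z_i^q\rangle$ has Jordan blocks of the two consecutive sizes $\lfloor q/a_i\rfloor$ and $\lceil q/a_i\rceil$. Let $n_i$ be the odd one. Then $J_{n_1}\otimes\dots\otimes J_{n_N}$ is a direct summand of $A_q$, with $T$ acting as $Q$. We show that it has $J_1$ as a direct summand.

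For $1\le r\le e$, put $\varphi^{(r)}_i=\|p^{e-r}/a_i\|$. Then $\varphi^{(r)}\in\Phi$. Since $|n_i-q/a_i|<1$, we have
\begin{equation}\label{approx1}
\big|\,\|n_i/p^r\|-\varphi^{(r)}_i\,\big|\le1/p .
\end{equation}
For $2\le i\le N-2$, put $m_i^{(0)}=1$, and for $r=1,\dots,e$ successively choose integers $m_i^{(r)}$ with
$$m_i^{(r)}\equiv m_i^{(r-1)}\pmod{2p^{r-1}},\qquad\big|m_i^{(r)}/p^r-\mu_i(\varphi^{(r)})\big|\le1/p .$$
The choice of $p_0$ gives $0<m_i^{(r)}<p^r$ for $r\ge1$. The integer $m_i=m_i^{(e)}$ is odd and is congruent to $m_i^{(r)}$ modulo $2p^r$. Hence
\begin{equation}\label{approx2}
\big|\,\|m_i/p^r\|-\mu_i(\varphi^{(r)})\,\big|\le1/p\qquad(r=1,\dots,e).
\end{equation}
Put $m_1=n_1$ and $m_{N-1}=n_N$. By \eqref{approx1}, inequality \eqref{approx2} then holds for $i=1$ and $i=N-1$ too.

By \eqref{approx1} and \eqref{approx2}, Lemma \ref{fusion} applies to $(m_{i-1},n_i,m_i)$ for $i=2,\dots,N-1$. Inductively, $J_{n_N}$ is a direct summand of $J_{n_1}\otimes\dots\otimes J_{n_{N-1}}$. The number $\|n_N/p\|$ is a coordinate of a point of $\T$, so $p$ does not divide $n_N$. The trace map therefore splits $J_1$ off $J_{n_N}\otimes J_{n_N}\cong\mathrm{End}_k(J_{n_N})$.
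\end{proof}

\section{The FFRT property of complete intersections and concluding remarks}

Suppose that $p$ is odd, and let $X\subset\PP^{N-1}$ be a smooth complete intersection of two quadrics. By \cite[Proposition 2.1]{R}, there are coordinates and a basis of the pencil in which $X$ is defined by
\begin{equation}\label{normalform}
f_0=\sum_{i=1}^Nx_i^2,\qquad f_1=\sum_{i=1}^N\lambda_ix_i^2,\qquad\lambda_i\ne\lambda_j\ \ (i\ne j).
\end{equation}
The usual finite determinacy argument shows that terms of higher order can be removed.

\begin{lemma}\label{determinacy}
Let $\m$ be the maximal ideal of $\widehat S=k[[x_1,\dots,x_N]]$. If $g_j\equiv f_j\pmod{\m^3}$ for $j=0,1$, then $\widehat S/\langle g_0,g_1\rangle\cong\widehat S/\langle f_0,f_1\rangle$.
\end{lemma}

\begin{proof}
Regard $f=(f_0,f_1)$ and $g=(g_0,g_1)$ as column vectors. We claim that every pair $\psi$ of forms of degree $l\ge3$ can be written as
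$$\psi=\sum_i\xi_i\,\frac{\partial f}{\partial x_i}+\Theta f,$$
where the $\xi_i$ are forms of degree $l-1$ and $\Theta$ is a $2\times2$ matrix of forms of degree $l-2$. It suffices to treat a monomial times a constant vector. We have $\partial f/\partial x_i=2x_i\,(1,\lambda_i)$, and any two of the vectors $(1,\lambda_i)$ span $k^2$. This settles the monomials involving at least two variables. The identity $x_i^l=x_i^{l-2}f_0-\sum_{j\ne i}x_i^{l-2}x_j^2$ settles the others.

If $g\equiv f+\psi\pmod{\m^{l+1}}$, then $(1-\Theta)\,g(x-\xi)\equiv f\pmod{\m^{l+1}}$, because $2l-2\ge l+1$. We repeat this step for $l=3,4,\dots$. The composites of the coordinate changes and of the matrices converge $\m$-adically and give the isomorphism.
\end{proof}

\begin{theorem}\label{main1}
Suppose that $p\ne2$, and let $X\subset\PP^{N-1}$, $N\ge5$, be a smooth complete intersection of two quadrics. Then the homogeneous coordinate ring of $X$ does not have FFRT. Neither does any ring $k[[x_1,\dots,x_N]]/\langle g_0,g_1\rangle$ in which the initial forms of $g_0,g_1$ are quadrics defining $X$.
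\end{theorem}

\begin{proof}
We may assume that $X$ is given by \eqref{normalform}. Then $\sigma=N/2>2$. By Proposition \ref{quadricpair} and Corollary \ref{criterion}, neither the coordinate ring nor its completion has FFRT. The second assertion follows from Lemma \ref{determinacy}.
\end{proof}

\begin{theorem}\label{main2}
Let $R$ be a Brieskorn complete intersection \eqref{brieskorn} of codimension $c\ge2$. In each of the following cases, neither $R$ nor $\widehat R$ has FFRT.
\begin{enumerate}
\item $\sum_i1/a_i>c$, and $p$ exceeds a bound depending only on $a_1,\dots,a_N$.
\item $a_1=\dots=a_N=2$, $\dim R\ge3$, and $p\ne2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N'=N-c+2$. After row operations on $(\gamma_{ji})$, the first two equations involve only $x_1,\dots,x_{N'}$, and the others express $x_j^{a_j}$, $j>N'$, as polynomials in these variables. Let $R'$ be the quotient of $k[x_1,\dots,x_{N'}]$ by the first two equations. Then $\widehat R$ is a free $\widehat{R'}$-module with a finite basis containing $1$. It therefore suffices to show that $\widehat{R'}$ does not have FFRT.

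All $2\times2$ minors of the coefficient matrix of $R'$ are non-zero. After further row operations and a rescaling of the variables, $R'$ is a ring of the kind considered in Section 3. In case (1) we have
$$\sum_{i=1}^{N'}\frac1{a_i}>c-\frac{c-2}2\ge2,$$
and we apply Proposition \ref{generalpair} and Corollary \ref{criterion}. In case (2) we have $N'\ge5$, and we apply Theorem \ref{main1}.
\end{proof}

We now return to two quadrics and translate Theorem \ref{key} into statements about vector bundles. We need the following well-known fact.

\begin{lemma}\label{split}
For $X$ as in Theorem \ref{main1}, the homogeneous coordinate ring $R$ is strongly $F$-regular. In particular, $X$ is $F$-split.
\end{lemma}

\begin{proof}
In the coordinates \eqref{normalform}, the section $x_6=\dots=x_N=0$ is a smooth quartic del Pezzo surface. It has a hyperplane section that is a cycle of four lines, with coordinate ring $k[t_1,\dots,t_4]/\langle t_1t_2,t_3t_4\rangle$. This ring is $F$-pure, so $R$ is $F$-pure by Fedder's criterion \cite{F}. Since $R$ is Gorenstein, has an isolated singularity and has $a$-invariant $4-N<0$, it is strongly $F$-regular \cite{FW}.
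\end{proof}

\begin{corollary}\label{global}
Let $X$ be as in Theorem \ref{main1}. Each of the following families of vector bundles has infinitely many indecomposable direct summands, even up to twists by powers of $\OO_X(1)$:
\begin{enumerate}
\item $F^e_*\omega_X^{(1-p^e)/2}$ for $e\ge1$;
\item $F^e_*\OO_X(mi)$ for $e\ge1$ and $i\in\Z$, where $m\ge1$ is any fixed integer;
\item $F^e_*\OO_X$ for $e\ge1$, provided that $\dim X$ is odd.
\end{enumerate}
In particular, no Veronese subring of the homogeneous coordinate ring of $X$ has FFRT in the graded sense of \cite{SVdB}.
\end{corollary}

\begin{proof}
We use the ordinary grading of the coordinate ring $R$.

(1) We have $\omega_X^{(1-q)/2}=\OO_X(j)$ with $j=(N-4)(q-1)/2$. The module of twisted global sections of $F^e_*\OO_X(j)$ is the direct summand $M_e=\bigoplus_{t\in\Z}R_{j+tq}$ of $F^e_*R$. For the dual pair of Proposition \ref{quadricpair}, the elements of $R$ that occur in Theorem \ref{key} have ordinary degree
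$$N(q-1)/2+2-q=j+q .$$
They lie in $M_e$, so $\ell(\G(M_e))\ge e$. Twisting a bundle changes its module of twisted global sections only by a shift of degrees, which does not affect $\G$. The assertion now follows from Theorem \ref{langer} and \eqref{max}.

(2) Write $m=p^rm'$ with $m'$ prime to $p$. Since $X$ is $F$-split, $\OO_X(m'i)$ is a direct summand of $F^r_*\OO_X(mi)$. Choose $i$ with $m'i\equiv j\pmod q$. Then a twist of $F^e_*\OO_X(j)$ is a direct summand of $F^{e+r}_*\OO_X(mi)$, and we apply (1).

(3) Here $N$ is even. Put $n=(N-4)/2$, so that $j=n(q-1)$ and $F^e_*\OO_X(j)$ is a twist of $F^e_*\OO_X(-n)$. By (1), it suffices to show that $\OO_X(-n)$ is a direct summand of $F_*\OO_X$.

Since $X$ is $F$-split, the trace map $F_*\OO_X(2n(p-1))=F_*\omega_X^{1-p}\to\OO_X$ is non-zero on global sections. It is therefore non-zero on some monomial of degree $2n(p-1)$. Write this monomial as $\tau_1\tau_2$ with $\deg\tau_1=np$. The composite
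$$\OO_X\xrightarrow{\ \tau_1\ }F_*\OO_X(np)\xrightarrow{\ \tau_2\ }F_*\OO_X(2n(p-1))\longrightarrow\OO_X$$
is a non-zero constant. Thus $\OO_X$ is a direct summand of $F_*\OO_X(np)\cong(F_*\OO_X)\otimes\OO_X(n)$.
\end{proof}

Some restriction on $p$ is necessary in Theorem \ref{main2} (1), as the following Frobenius sandwich shows (cf.\ \cite{Sh}).

\begin{example}
Let $c=2$, $N\ge6$ and $(a_1,\dots,a_N)=(2,\dots,2,p,p)$ with $p$ odd. Then $\sum_i1/a_i>2$. Let $P=k[x_1,\dots,x_{N-2}]\subset R$. Since $x_{N-1}^p$ and $x_N^p$ lie in $P$, the Frobenius map of $R$ factors through $P$. As $R$ is free over $P$, the module $F^e_*R$ is free over $F_*P$. So every $F^e_*R$ with $e\ge1$ is a direct sum of copies of the $R$-module $F_*P$, and $R$ has FFRT.
\end{example}

Our argument uses a pencil whose general members are all equivalent under rescaling of the variables. It does not treat non-diagonal intersections of three or more quadrics, or intersections of two quadrics in characteristic two. It also leaves the following open.

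\begin{question}
Does Corollary \ref{global} (3) hold when $\dim X$ is even and at least four?
\end{question}

\end{document}
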